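\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\sI{{\mathcal I}}
\def\sL{{\mathcal L}}
\def\sM{{\mathcal M}}
\def\sN{{\mathcal N}}
\def\eps{\varepsilon}
\def\HK{{\bf HK}}

\begin{document}

\title[A short proof of the Cho--Kim estimates]
{A short proof of the Cho--Kim estimates for general time fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the two-sided estimates of Cho and Kim for
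fundamental solutions of general time fractional equations, with or without a Dirichlet
boundary condition. Their four main theorems are deduced from one estimate that holds for
every admissible memory kernel. We also correct one off diagonal assertion, which fails
for diffusions at large distances.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Diffusion in a medium with traps is often described by an equation with memory,
\[
\partial_t^w u=\sL u,\qquad
\partial_t^w u(t):=\frac{d}{dt}\int_0^t w(t-s)\big(u(s)-u(0)\big)\,ds .
\]
The kernel $w(t)=t^{-\beta}/\Gamma(1-\beta)$ gives the Caputo derivative. Chen \cite{Ch}
showed that the equation is solved by running the semigroup of $\sL$ up to the first passage
time $E_t$ of a subordinator $S$ whose L\'evy measure has tail $w$. So if $\sL$ has a heat
kernel $q$, the fundamental solution is $p(t,x,y)=\E[q(E_t,x,y)]$.

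Chen, Kim, Kumagai and Wang \cite{CKKW} estimated $p$ from both sides when the Laplace
exponent $\phi$ of $S$ has scaling indices in $(0,1)$. Cho and Kim \cite{CK} allowed
boundary decay in $q$, and treated polynomial, (sub)exponential and truncated kernels $w$.
Their proof begins with sharp bounds on both tails of $S_r$. The lower tail comes from a
theorem of Jain and Pruitt \cite{JP}. The polynomial upper tail bound, which improves on
Mimica \cite{Mi}, needs a study of $H(\xi)=\phi(\xi)-\xi\phi'(\xi)$ and an outside estimate
for compound Poisson laws. They then smooth the bounds for $q$ by complete Bernstein
functions, differentiate in time, and integrate by parts case by case. The later treatment
of these tails in \cite[Section 2]{CKSV} uses the same inputs. We know of no other proof of
the theorems of \cite{CK}.

In this paper we prove those theorems without any of these tools. There are three steps.

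\smallskip
(1) Near the diagonal, $E_t$ can be replaced by its maximum with the time needed to travel
from $x$ to $y$. Fubini's theorem then gives one formula for $p$, valid for all $w$.

(2) Off the diagonal, we cut $S$ into $n$ equal increments and apply Markov's inequality
to each, where $n$ is the exponent that we want to obtain. This too works for all $w$.

(3) The formula in (1) tolerates an error $(r\phi(1/t))^n$, with $n$ large, in
$\P(S_r\ge t)$. Hence the sharp polynomial tail bound is not needed. One exponential
inequality handles polynomial and subexponential kernels, and a short recursion handles
truncated ones.
\smallskip

The individual devices are classical. Lemma \ref{l:basic}(i) is standard; see
\cite[(2.4)]{GT} and the proof of \cite[Theorem 2.1(a)]{BJK}. Lemma \ref{l:basic}(ii) is the
usual chaining argument, applied to $S$. Lemma \ref{l:basic}(iii) rests on the ``new better
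than used'' property of passage times (cf.\ \cite{EMP}), and a two-step version of it occurs
in \cite[Proposition 4.1]{CK}. Lemma \ref{l:exp} is a form of the truncation method of Fuk
and Nagaev \cite{FN}. The recursion refines the size bias iteration of Arratia and Baxendale
\cite{AB}. From \cite{CK} we keep the order $t^{\beta-1}$ of the exponential parameter in
Proposition \ref{p:sub}, the use of \eqref{e:tauw} on bounded domains, and the Poisson lower
bound in Proposition \ref{p:trunc}. All of this is proved below. Beyond the definition and
basic path properties of subordinators, we quote only the two textbook identities
\eqref{e:campbell} and \eqref{e:mecke}.

\subsection{Settings}

The following condition is in force throughout.

\smallskip\noindent
{\bf (Ker.)} $w(s)=\nu((s,\infty))$ for a measure $\nu$ on $(0,\infty)$ of infinite mass
with $\int(1\wedge s)\,\nu(ds)<\infty$.
\smallskip

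Let $S$ be the driftless subordinator with L\'evy measure $\nu$. Thus
$\E e^{-\xi S_r}=e^{-r\phi(\xi)}$, where $\phi(\xi)=\int(1-e^{-\xi s})\,\nu(ds)$. Put
$E_t:=\inf\{r>0:S_r>t\}$. The paths of $S$ are right continuous and strictly increasing, so
$\P(E_t\le r)=\P(S_r\ge t)$. Given a heat kernel $q$ on an open subset $D$ of a metric
measure space with metric $\rho$, we study
\[
p(t,x,y):=\int_0^\infty q(r,x,y)\,d_r\P(S_r\ge t)=\E[q(E_t,x,y)].
\]
The four classes of kernels in \cite{CK} are given by the following conditions, in which
all constants are positive.

\smallskip\noindent
{\bf (S.Poly.)} $w(R)/w(r)\ge c(r/R)^{\delta_1}$ for $0<r\le R\le t_s$.

\smallskip\noindent
{\bf (L.Poly.)} $w(R)/w(r)\ge c(r/R)^{\delta_2}$ for $1\le r\le R$.

\smallskip\noindent
{\bf (Sub.)} $w(s)\le c_0\exp(-\theta s^\beta)$ for $s\ge1$, where $\beta\in(0,1]$.

\smallskip\noindent
{\bf (Trunc.)} $w(t_f)=0$, and $K^{-1}(u-s)\le w(s)-w(u)\le K(u-s)$ for
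$t_f/4\le s\le u\le t_f$.
\smallskip

\noindent
In \cite{CK} the last condition also includes scaling of $w$ near $0$, which we do not need.

A function $f$ satisfies ${\bf WS}(a,b)$ if $c(R/r)^a\le f(R)/f(r)\le C(R/r)^b$ for
$0<r\le R$. We are given positive functions $V(x,\cdot)$ satisfying ${\bf WS}(d_1,d_2)$
uniformly in $x\in D$, a strictly increasing $\Phi$ with $\Phi(0)=0$ satisfying
${\bf WS}(\alpha_1,\alpha_2)$, and a non-decreasing $\Psi\ge\Phi$ satisfying
${\bf WS}(\gamma_1,\gamma_2)$. All six indices are positive. Let $R_D$ be the diameter of
$D$, and $\delta_D(x)$ the distance from $x$ to $D^c$. Fix $\gamma\in[0,1)$, $\lambda\ge0$
and $k\in\{1,2\}$, and set
\[
a_1^\gamma(r,x,y):=\Big(\frac{\Phi(\delta_D(x))}{\Phi(\delta_D(x))+r}\Big)^\gamma
\Big(\frac{\Phi(\delta_D(y))}{\Phi(\delta_D(y))+r}\Big)^\gamma,\qquad
a_2^\gamma(r,x,y):=a_1^\gamma\Big(\frac r{r+1},x,y\Big).
\]
If $D$ is the whole space we take $\gamma=0$, and all boundary factors equal $1$.

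\medskip\noindent
{\bf Notations}: We suppress the variables $t>0$ and $x,y\in D$, and write
\begin{gather*}
l:=\rho(x,y),\qquad L:=\Phi(l),\qquad \tau:=1/\phi(1/t),\qquad F(r):=\P(S_r\ge t),\\
q(r):=q(r,x,y),\qquad a(r):=a_k^\gamma(r,x,y),\qquad v(r):=V(x,\Phi^{-1}(r)),\qquad
g(r):=a(r)/v(r),\\
B:=\Phi(\delta_D(x))^\gamma\,\Phi(\delta_D(y))^\gamma,\qquad R_0:=2\Phi(R_D),\qquad
\kappa:=d_2/\alpha_1+2\gamma .
\end{gather*}
Constants $c,C,c_i$ are positive. They may depend on the data and on parameters that have
been fixed, but never on $r,t,x,y$. We write $f\asymp h$ for $ch\le f\le Ch$. If an
expression $h(c)$ contains a constant $c$, then $f\simeq h(c)$ stands for
$C^{-1}h(c_1)\le f\le Ch(c_2)$. When $x=y$, both sides of an estimate may be infinite.
\medskip

Suppose that $\alpha_1>1$. For $l>0$, let $\sM(r,l)$, non-increasing in $r$, and $\sN(t,l)$
be positive functions with
\begin{equation}\label{e:MN}
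\frac r{\sM(r,l)}\asymp\Phi\Big(\frac l{\sM(r,l)}\Big),\qquad
\frac1{\phi(\sN(t,l)/t)}\asymp\Phi\Big(\frac l{\sN(t,l)}\Big).
\end{equation}
By \eqref{e:chi} below, they exist and are unique up to constants. The two model kernels are
\[
Q^j(r):=\frac{r\,a(r)}{r\,v(r)+\Psi(l)V(x,l)},\qquad Q^d_b(r):=g(r)\,e^{-b\sM(r,l)}
\quad(b>0).
\]
For $l=0$, both are understood to be $g(r)$.

\begin{defn}\label{d:HK}
We consider three cases.
\begin{itemize}
\item[] $\HK_J$: $\Psi=\Phi$ and $Q_b:=Q^j$;
\item[] $\HK_D$: $\alpha_1>1$ and $Q_b:=Q^d_b$;
\item[] $\HK_M$: $\alpha_1>1$ and $Q_b:=Q^j+Q^d_b$.
\end{itemize}
When $\lambda=0$, the kernel $q$ satisfies the corresponding estimate if there are
$b_1,b_2>0$ with $cQ_{b_1}(r)\le q(r)\le CQ_{b_2}(r)$ for all $r>0$. When $\lambda>0$, we
require this for $r\le1$ only, together with $0<R_D<\infty$ and
$q(r)\asymp a_1^\gamma(1,x,y)e^{-\lambda r}$ for $r\ge1$.
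\end{defn}

Since $a_1^\gamma\le a_2^\gamma\le(1+r)^{2\gamma}a_1^\gamma$, the value of $k$ is irrelevant
on bounded ranges of $r$, where \cite{CK} writes $a_1^\gamma$. So Definition \ref{d:HK}
covers the hypotheses $\HK_J^{\gamma,\lambda,k}(\Phi,\Phi)$,
$\HK_D^{\gamma,\lambda,k}(\Phi)$ and $\HK_M^{\gamma,\lambda,k}(\Phi,\Psi)$ of \cite{CK}.
From now on $q$ satisfies one of the three estimates.

\subsection{General results}

The first theorem asks nothing of $w$ beyond {\bf (Ker.)}.

\begin{thm}\label{t:general}
Fix $A\ge1$. The following hold for all $t>0$ and $x,y\in D$.

\noindent{\rm (i) (Near diagonal estimates)} If $L\le A\tau$, then
\[
p(t,x,y)\asymp\int_L^\infty\Big(\lambda+\frac1r\Big)\,q(r,x,y)\,\P(S_r\ge t)\,dr .
\]
{\rm (ii) (Off diagonal estimates)} If $L\ge\tau/A$ and $\lambda\tau\le A$, then
$p(t,x,y)\asymp P^j$ under $\HK_J$, $p(t,x,y)\simeq P^d_c$ under $\HK_D$, and
$p(t,x,y)\simeq P^j+P^d_c$ under $\HK_M$. Here
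\[
P^j:=\frac{\tau\,a(\tau)}{\Psi(l)V(x,l)},\qquad P^d_c:=g(\tau)\,e^{-c\sN(t,l)} .
\]
\end{thm}

The next four theorems are Theorems 1.13, 1.14, 1.16 and 1.17 of \cite{CK}, with the
correction explained in Remark \ref{r:correction}. In them $T>0$ and $A\ge1$ are arbitrary
fixed numbers, and
\[
\sI:=\int_L^{\tau/(2e^2)}g(r)\,dr,\qquad \sI_D:=\int_L^{R_0}g(r)\,dr .
\]

\begin{thm}\label{t:small}
Let {\bf (S.Poly.)} hold and let $t\le t_s$.

\noindent{\rm (i)} If $L\le\tau/(4e^2)$, then $p(t,x,y)\asymp g(\tau)+w(t)\sI$.

\noindent{\rm (ii)} If $L>\tau/(4e^2)$, then the estimates of Theorem \ref{t:general}(ii) hold.
\end{thm}

\begin{thm}\label{t:large}
Let {\bf (L.Poly.)} hold and let $t\ge T$.

\noindent{\rm (i)} If $\lambda=0$, then both conclusions of Theorem \ref{t:small} hold.

\noindent{\rm (ii)} If $\lambda>0$, then $p(t,x,y)\asymp w(t)\sI_D$.
\end{thm}

\begin{thm}\label{t:sub}
Let {\bf (Sub.)} hold and let $t\ge T$.

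\noindent{\rm (i)} Let $\lambda=0$.

{\rm (a)} If $L\le\tau/(4e^2)$, then
$c\big(g(t)+w(t)\sI\big)\le p(t,x,y)\le C\big(g(t)+e^{-\theta t^\beta/2}\sI\big)$.

{\rm (b)} If $L>\tau/(4e^2)$, then $p(t,x,y)\simeq q(ct,x,y)$, except when $\HK_D$ holds
and $l>At$. In that case $p(t,x,y)\simeq g(t)e^{-c\sN(t,l)}$.

\noindent{\rm (ii)} Let $\lambda>0$. If $\beta<1$, then
$c\,w(t)\sI_D\le p(t,x,y)\le Ce^{-\theta t^\beta}\sI_D$. If $\beta=1$, there are
$\eta_1,\eta_2>0$, not depending on $\lambda$, such that
\[
c\big(w(t)\sI_D+Be^{-\lambda\eta_1t}\big)\le p(t,x,y)\le
C\big(e^{-\theta t/2}\sI_D+Be^{-\lambda\eta_2t}\big).
\]
\end{thm}

\begin{thm}\label{t:trunc}
Let {\bf (Trunc.)} hold and let $t\ge t_f/2$. Put $n_t:=\lfloor t/t_f\rfloor+1$ and
\[
U(R):=\int_L^R\big(r^{n_t}+(n_tt_f-t)^{n_t}\,r^{n_t-1}\big)\,g(r)\,dr .
\]
{\rm (i)} Let $\lambda=0$.

{\rm (a)} If $L\le t\le\lfloor\kappa\rfloor t_f$, then $p(t,x,y)\asymp U(2t)$.

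{\rm (b)} If $L\le t$ and $t\ge\lfloor\kappa\rfloor t_f$, then
$p(t,x,y)\asymp g(t)\asymp q(t,x,y)$.

{\rm (c)} If $L>t$, then the conclusion of Theorem \ref{t:sub}(i)(b) holds.

\noindent{\rm (ii)} Let $\lambda>0$.

{\rm (a)} If $t\le\lfloor\kappa\rfloor t_f$, then $p(t,x,y)\asymp U(R_0)$.

{\rm (b)} If $t\ge\lfloor\kappa\rfloor t_f$, then $p(t,x,y)\simeq Be^{-ct}$, or
equivalently $p(t,x,y)\simeq q(ct,x,y)$.
\end{thm}

\begin{remark}\label{r:correction}
Theorems 1.16(i)(b) and 1.17(i)(c) of the arXiv version of \cite{CK} assert
$p(t,x,y)\simeq q(ct,x,y)$ with no exception. Under $\HK_D$ this is false for large $l/t$,
as Example \ref{ex} shows, and we have stated the correct two-sided estimate for that
range. Every other assertion of the four theorems is proved as stated in \cite{CK}.
\end{remark}

\section{Estimates for Subordinator}

\subsection{General estimates}

The jumps $\Delta_u$ of $S$ form a Poisson point process with characteristic measure $\nu$,
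and $S_r=\sum_{u\le r}\Delta_u$. For Borel $f\ge0$, Campbell's formula
\cite[Section 3.2]{Ki} and Mecke's formula \cite[Theorem 4.1]{LP} give
\begin{align}
\E\exp\Big(\sum_{u\le r,\ \Delta_u>0}f(\Delta_u)\Big)
&=\exp\Big(r\int(e^{f(s)}-1)\,\nu(ds)\Big),\label{e:campbell}\\
\E[S_rf(S_r)]&=r\int s\,\E[f(S_r+s)]\,\nu(ds).\label{e:mecke}
\end{align}
From $\frac12(1\wedge u)\le1-e^{-u}\le1\wedge u$ we get
\begin{equation}\label{e:phi}
\frac1\tau\le\int\Big(1\wedge\frac st\Big)\nu(ds)=\frac1t\int_0^tw(s)\,ds\le\frac2\tau,
\qquad\text{and so}\qquad w(t)\le\frac2\tau .
\end{equation}
For $n\in\N$ put $\tau_n:=n/\phi(n/t)$. As $\phi$ is increasing and concave,
$\tau\le\tau_n\le n\tau$.

\begin{lemma}\label{l:basic}
{\rm (i)} For all $r>0$ and $n\in\N$, we have $F(r)\le2r/\tau$ and
$1-F(r)\le e^{n-nr/\tau_n}$. In particular $F(2\tau)\ge1/2$, and $\E[(E_t/\tau)^u]\le C$
for each fixed $u>-1$.

\noindent{\rm (ii)} $\P(\tau_n/4<E_t\le3\tau_n)\ge4^{-n}$ for all $n\in\N$.

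\noindent{\rm (iii)} Fix $A\ge1$. If $0<r\le R\le A\tau$, then
$c\,rw(t)\le F(r)\le C(r/R)F(R)$.
\end{lemma}

\begin{proof}
(i) By Markov's inequality, $(1-e^{-1})F(r)\le\E[1-e^{-S_r/t}]\le r/\tau$ and
$1-F(r)\le e^n\,\E e^{-nS_r/t}=e^{n-nr/\tau_n}$. The other two claims follow by taking $n=1$.

(ii) Cut $[0,\tau_n/4]$ into $n$ intervals of length $1/(4\phi(n/t))$. By the first bound
of (i) at level $t/n$, each of the $n$ increments of $S$ is less than $t/n$ with probability
at least $1/2$. Hence $\P(E_t>\tau_n/4)\ge2^{-n}$. By the second bound,
$\P(E_t>3\tau_n)\le e^{-2n}\le4^{-n}$. Subtract.

(iii) A single jump larger than $t$ forces $S_r\ge t$. So by \eqref{e:phi},
$F(r)\ge1-e^{-rw(t)}\ge e^{-2A}rw(t)$. Next, $(0,R]$ contains
$m:=\lfloor R/r\rfloor\ge R/(2r)$ disjoint intervals of length $r$, and $mF(r)\le2A$ by
(i). Hence
\[
F(R)\ge1-(1-F(r))^m\ge1-e^{-mF(r)}\ge e^{-2A}\,mF(r).\qedhere
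\]
\end{proof}

\subsection{Tail probability estimates}

The bounds for polynomial and subexponential kernels come from three choices of $\xi$ in
the next lemma.

\begin{lemma}\label{l:exp}
For all $\xi,r,t>0$,
\[
F(r)\le\frac{e^{r\Lambda}-1}{e^{\xi t}-1},\qquad\text{where}\quad
\Lambda:=\int(e^{\xi(s\wedge t)}-1)\,\nu(ds)=\xi\int_0^te^{\xi s}w(s)\,ds .
\]
\end{lemma}

\begin{proof}
If $S_r\ge t$, then $X:=\sum_{u\le r}(\Delta_u\wedge t)\ge t$. Apply Markov's inequality to
$e^{\xi X}-1$, and use \eqref{e:campbell}.
\end{proof}

\begin{prop}\label{p:poly}
{\rm (i)} For all $r,t>0$ and $n\in\N$,
\[
F(r)\le e^{2n+1}\big(rw(t/n)+(r/\tau)^n\big).
\]
{\rm (ii)} Let {\bf (L.Poly.)} hold, and fix $T>0$ and an integer $n>\delta_2$. Then
$F(r)\le Cw(t)(r+r^n)$ for all $r>0$ and $t\ge T$.
\end{prop}

\begin{proof}
(i) Let $\eps:=rw(t/n)+(r/\tau)^n$, and choose $\xi$ with $e^{\xi t}-1=1/\eps$. Then
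$e^{\xi t/n}-1\le\eps^{-1/n}\le\tau/r$. By convexity, $e^{\xi s}-1\le(ns/t)(\tau/r)$ for
$s\le t/n$. Splitting the $\nu$-integral at $t/n$ and using \eqref{e:phi}, we get
$r\Lambda\le2n+rw(t/n)/\eps\le2n+1$. Now apply Lemma \ref{l:exp}.

(ii) Since $w(t/n)\le Cw(t)$, it is enough to show that
\begin{equation}\label{e:tauw}
1/\tau\le Cw(t)^{1/n}\qquad\text{for }t\ge T.
\end{equation}
We may assume $t\ge1$. For $1\le s\le t$ we have
$w(s)\le Cw(s)^{1/n}\le C(t/s)^{\delta_2/n}w(t)^{1/n}$. So \eqref{e:phi} gives
$1/\tau\le C/t+Cw(t)^{1/n}$. Finally $w(t)\ge ct^{-n}$, and \eqref{e:tauw} follows.
\end{proof}

\begin{prop}\label{p:sub}
Let {\bf (Sub.)} hold and fix $T>0$. The following hold for all $r>0$ and $t\ge T$.

\noindent{\rm (i)} $F(r)\le Cre^{-\theta t^\beta/2}+\1_{\{r>\eps t\}}$, where $\eps>0$
depends only on $w$, $\beta$ and $\theta$.

\noindent{\rm (ii)} If $\beta<1$, then $F(r)\le Cre^{\eta r-\theta t^\beta}$ for each fixed
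$\eta>0$.
\end{prop}

\begin{proof}
In both parts we use Lemma \ref{l:exp} and $e^{r\Lambda}-1\le r\Lambda e^{r\Lambda}$.

(i) Take $\xi=\frac34\theta t^{\beta-1}$, so that $\xi\le C$ and $\xi t\ge c$. For $s\le t$
we have $\xi s\le\frac34\theta s^\beta$. Hence $\Lambda\le c_1\xi$, where
$c_1:=\int_0^\infty e^{3\theta s^\beta/4}w(s)\,ds<\infty$. With $\eps:=1/(3c_1)$ and
$r\le\eps t$, we obtain $F(r)\le Cre^{\xi t/3-\xi t}=Cre^{-\theta t^\beta/2}$.

(ii) Take $\xi=\theta t^{\beta-1}-A/t$, with $A>0$ to be chosen, and let $t\ge2$ be so large
that $\xi t\ge1$. For $s\le t/2$ we have $\xi s\le2^{\beta-1}\theta s^\beta$. For $s=ut$
with $u\in[\frac12,1]$, concavity gives $u^\beta-u\ge c_2(1-u)$, where
$c_2:=2^{1-\beta}-1$. Thus
\[
\xi s-\theta s^\beta=-Au-\theta t^\beta(u^\beta-u)\le-A/2-c_2\,\xi\,(t-s).
\]
Integrating over the two ranges, we get $\Lambda\le Ct^{\beta-1}+(c_0/c_2)e^{-A/2}$. Choose
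$A$, and then $t_0$, so that $\Lambda\le\eta$ for $t\ge t_0$. This proves the claim for
$t\ge t_0$. For $T\le t\le t_0$, use $F(r)\le2r/\tau$.
\end{proof}

\begin{remark}
We never use the sharp bound $F(r)\le Crw(t)$ of \cite[Propositions 2.7 and 2.8]{CK}, but
it also has a short proof. Under {\bf (S.Poly.)} with $t\le t_s$, or {\bf (L.Poly.)} with
$t\ge T$, there is $\delta\ge1$ with $w(\eta t)\le C\eta^{-\delta}w(t)$ for $0<\eta\le1$.
(In the second case, use $w(s)\le C/s$ for $s\le1$.) Let $r\le\tau/16$, $\eps:=rw(t)$ and
$\eta:=\eps^{1/(2\delta)}$. The probability that by time $r$ there is a jump larger than
$t/2$, or two jumps larger than $\eta t$, is at most $rw(t/2)+(rw(\eta t))^2\le C\eps$.
Outside this event, $S_r\ge t$ forces the sum $X$ of the jumps of size at most $\eta t$ to
be at least $t/2$. By \eqref{e:campbell} and \eqref{e:phi},
$\E e^{X/(\eta t)}\le e^{4r/(\eta\tau)}\le e^{1/(4\eta)}$. So
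$\P(X\ge t/2)\le e^{-1/(4\eta)}\le C\eps$.
\end{remark}

\subsection{Estimates for truncated subordinator}

\begin{prop}\label{p:trunc}
Let {\bf (Trunc.)} hold, and fix $n\in\N$ and $R>0$. If $0<r\le R$ and
$((n-1)\vee\frac12)\,t_f\le t\le nt_f$, then
\[
F(r)\asymp r^n\big(r+(nt_f-t)^n\big).
\]
\end{prop}

\begin{proof}
Dividing $S$ by $t_f$, we may assume that $t_f=1$.

(Lower bound) For $j\in\{n,n+1\}$ we have $t/j\in[\frac14,1]$, so
$(j-t)/(Kj)\le w(t/j)\le w(\frac14)$. If exactly $j$ jumps larger than $t/j$ occur by time
$r$, then $S_r\ge t$. Hence
\[
F(r)\ge e^{-rw(t/j)}\,(rw(t/j))^j/j!\ge c\,r^j(j-t)^j .
\]
Add the two inequalities.

(Upper bound) Let $G(u):=\P(S_r\ge u)$ for $u\in\R$, and $\mu:=\int s\,\nu(ds)<\infty$. The
measure $\nu$ is carried by $(0,1]$. So \eqref{e:mecke} with $f=\1_{[u,\infty)}$ gives
\begin{equation}\label{e:rec}
G(u)\le2r\int s\,G(u-s)\,\nu(ds)\le2\mu r\,G(u-1)\qquad\text{for }u\ge\tfrac12 .
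\end{equation}
By iteration, $G(n-\frac12)\le(2\mu r)^n$. We now show by induction on $n$ that
\begin{equation}\label{e:ind}
G(n-\eps)\le Cr^n(r+\eps^n)\qquad\text{for }0\le\eps\le\tfrac14 .
\end{equation}
Split the integral in \eqref{e:rec} at $s=\frac14$. Since $\nu(ds)\le K\,ds$ on
$(\frac14,1]$,
\[
G(n-\eps)\le Cr\Big(G(n-\tfrac12)+\eps\,G(n-1-\eps)+\int_{n-1}^nG(u)\,du\Big).
\]
The first term in the bracket is at most $Cr^n$. If $n=1$, the other two are at most $\eps$
and $\E S_r=\mu r$. If $n\ge2$, the induction hypothesis bounds them by
$Cr^{n-1}(r+\eps^n)$ and by $G(n-1)\le Cr^n$. This proves \eqref{e:ind}, which is the upper
bound when $n-t\le\frac14$. When $n-t>\frac14$, it suffices to note that
$G(t)\le G((n-1)\vee\frac12)\le Cr^n$.
\end{proof}

\section{Properties of the Estimates $\HK_J$, $\HK_D$ and $\HK_M$}

The function $a(r)$ is non-increasing and $r^{2\gamma}a(r)$ is non-decreasing. The function
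$v$ satisfies ${\bf WS}(d_1/\alpha_2,d_2/\alpha_1)$. Therefore
\begin{equation}\label{e:g}
c\,(r/R)^\kappa\le g(R)/g(r)\le C\,(r/R)^{d_1/\alpha_2}\qquad\text{for }0<r\le R.
\end{equation}
It follows that for all $R>0$ and each fixed $u>\kappa$,
\begin{equation}\label{e:gint}
\int_R^\infty g(r)\,\frac{dr}r\asymp g(R),\qquad
\int_0^R\Big(\frac rR\Big)^ug(r)\,\frac{dr}r\le Cg(R).
\end{equation}

The next lemma contains all we need about $\sM$ and $\sN$.

\begin{lemma}\label{l:MN}
Let $\alpha_1>1$ and fix $A\ge1$. For $t,l>0$, let $(\psi,N)$ be either
$(\mathrm{id},\sM(t,l))$ or $(\phi,\sN(t,l))$. Put $\chi(m):=\psi(m/t)\,\Phi(l/m)$. Then for
all $m>0$,
\[
\chi(m)\le A\ \Longrightarrow\ N\le Cm,\qquad\qquad
\chi(m)\ge1/A\ \Longrightarrow\ N\ge c\,m\,\chi(m)^{1/\alpha_2}.
\]
\end{lemma}

\begin{proof}
Since $\psi$ is increasing and concave with $\psi(0)=0$,
\begin{equation}\label{e:chi}
c\,(m/m')^{\alpha_2}\le\chi(m')/\chi(m)\le C\,(m/m')^{\alpha_1-1}\qquad
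\text{for }0<m\le m'.
\end{equation}
By \eqref{e:MN}, $\chi(N)\asymp1$. If $N\ge m$, both claims follow from \eqref{e:chi} with
$m'=N$. Let $N<m$. Then the first claim is trivial. In the second,
$1/A\le\chi(m)\le C(N/m)^{\alpha_1-1}$, so $N\asymp m$ and $\chi(m)\asymp1$.
\end{proof}

\begin{lemma}\label{l:q}
{\rm (i)} Fix $b,\eps>0$. Then $Q_b(r)\asymp g(r)$ for $r\ge\eps L$, and
$Q_b(r)\le Cg(L)(r/L)^{1-2\gamma}$ for $0<r\le L$. If $\alpha_1>1$ and $l>0$, then
$Q_b^d(r)\le Cg(L)$ for all $r>0$.

\noindent{\rm (ii)} For all $r>0$,
\[
c\,e^{-\lambda r}Q_{b_1}(r)\le q(r)\le Ce^{-\lambda r/2}Q_{b_2}(r).
\]
If $\lambda>0$, then $g(R_0)\asymp B$, and $q(r)\asymp Be^{-\lambda r}$ for $r\ge R_0$.
\end{lemma}

\begin{proof}
(i) We may assume $l>0$. Always $Q^j\le g$. Since $\Psi(l)V(x,l)\ge Lv(L)$, for $r\le L$ we
have
\[
Q^j(r)\le\frac{r\,a(r)}{L\,v(L)}\le g(L)(r/L)^{1-2\gamma}.
\]
If $\Psi=\Phi$ and $r\ge\eps L$, then $\Psi(l)V(x,l)=Lv(L)\le Crv(r)$, so
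$Q^j(r)\asymp g(r)$.

Now let $\alpha_1>1$. Lemma \ref{l:MN} with $m=1$ gives $\sM(r,l)\le C$ for $r\ge\eps L$,
and $\sM(r,l)\ge c(L/r)^{1/\alpha_2}$ for $r\le L$. In the first range
$Q^d_b(r)\asymp g(r)\le Cg(L)$. In the second,
\[
Q_b^d(r)\le Cg(L)(L/r)^\kappa\exp\big(-c(L/r)^{1/\alpha_2}\big)\le Cg(L)\,r/L .
\]

(ii) Only $\lambda>0$ needs proof. Then $L\le R_0/2$, so $Q_b\asymp g$ on
$[1\wedge R_0,\infty)$. Both descriptions of $q$ apply at $r=1$, and $\delta_D$ is bounded
unless $\gamma=0$. Hence $g(R_0)\asymp g(1)\asymp q(1)\asymp a_1^\gamma(1,x,y)\asymp B$. It
follows that $q(r)\asymp g(1)e^{-\lambda r}$ for $r\ge1\wedge R_0$. It remains to note that
$cr^{-\kappa}g(1)\le g(r)\le Cg(1)$ for $r\ge1$.
\end{proof}

\section{Proof of Main Theorems}

We write $p$ for $p(t,x,y)$.

\subsection{Near diagonal estimates}

\begin{proof}[Proof of Theorem \ref{t:general}(i)]
We first show that
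\begin{equation}\label{e:max}
p\asymp\E[q(E_t\vee L)].
\end{equation}
This is trivial if $L=0$. For $L>0$ we need $\E[q(E_t);E_t\le L]\asymp q(L)F(L)$. Since
$\lambda L$ is bounded, Lemma \ref{l:q} gives $q\asymp g(L)$ on $[\eps L,L]$ for each fixed
$\eps\in(0,1)$. By Lemma \ref{l:basic}(iii), we can fix $\eps$ so that
$F(\eps L)\le F(L)/2$. The event $\{\eps L<E_t\le L\}$ then gives the lower bound. For the
upper bound, split $(0,L]$ dyadically. The same two lemmas and $\gamma<1$ give
\[
\E[q(E_t);E_t\le L]\le Cg(L)\sum_{j\ge0}2^{-j(1-2\gamma)}F(2^{-j}L)
\le Cg(L)F(L)\sum_{j\ge0}2^{-j(2-2\gamma)}\le Cq(L)F(L).
\]

Next put $h(r):=(\lambda+1/r)q(r)$. We claim that $q(r)\asymp\int_r^\infty h(s)\,ds$ for
$r\ge L$. If $\lambda=0$, this is \eqref{e:gint}. If $\lambda>0$, Lemma \ref{l:q} gives
\begin{equation}\label{e:h}
h(r)\asymp g(r)/r\quad\text{on }[L,R_0],\qquad
h(r)\asymp Be^{-\lambda r}\quad\text{on }[R_0,\infty).
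\end{equation}
This proves the claim for $r\ge R_0$. It also shows that
$\int_{R_0}^\infty h(s)\,ds\asymp B\asymp\int_{R_0}^\infty g(s)\,ds/s$, so for $r<R_0$ the
claim again follows from \eqref{e:gint}. By \eqref{e:max} and Fubini's theorem,
\[
p\asymp\E\int_L^\infty h(s)\,\1_{\{E_t\le s\}}\,ds=\int_L^\infty h(s)F(s)\,ds .\qedhere
\]
\end{proof}

We shall use this formula in two forms.

\begin{cor}\label{c:near}
Fix $A\ge1$ and $T>0$. If $\lambda\tau\le A$ and $L\vee(\tau/A)\le R\le A\tau$, then
\begin{equation}\label{e:near1}
p\asymp g(\tau)+\int_L^Rg(r)F(r)\,\frac{dr}r .
\end{equation}
If $\lambda>0$ and $t\ge T$, then for all $x,y\in D$,
\begin{equation}\label{e:near2}
p\asymp\int_L^{R_0}g(r)F(r)\,\frac{dr}r+B\int_{R_0}^\infty e^{-\lambda r}F(r)\,dr .
\end{equation}
\end{cor}

\begin{proof}
In the first case, Lemma \ref{l:q} gives $h(r)\le Cg(r)/r$ on $[L,\infty)$ and
$h(r)\asymp g(r)/r$ on $[L,4A\tau]$. Also $F\le1$, and $F\ge1/2$ on $[2A\tau,4A\tau]$. So
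$\int_R^\infty hF\,dr\asymp g(\tau)$ by \eqref{e:g} and \eqref{e:gint}, and \eqref{e:near1}
follows. In the second case $L\le R_0\le C\tau$, and we use \eqref{e:h}.
\end{proof}

\subsection{Off diagonal estimates}

\begin{proof}[Proof of Theorem \ref{t:general}(ii)]
By Lemma \ref{l:q}(ii), it suffices to bound $\E[Q(E_t)]$ from above and
$\E[e^{-\lambda E_t}Q(E_t)]$ from below, for $Q=Q^j$ and for $Q=Q^d_b$. The mixed case
follows by addition.

\smallskip\noindent
{\it Pure jump part.} The two monotonicity properties of $a$ give
\[
Q^j(r)\le\frac{r\,a(r)}{\Psi(l)V(x,l)}\le\big(r/\tau+(r/\tau)^{1-2\gamma}\big)P^j .
\]
Since $1-2\gamma>-1$, Lemma \ref{l:basic}(i) yields $\E[Q^j(E_t)]\le CP^j$. For
$\tau/4<r\le3\tau$ we have $rv(r)\le CLv(L)\le C\Psi(l)V(x,l)$, so
$e^{-\lambda r}Q^j(r)\asymp P^j$. Lemma \ref{l:basic}(ii) with $n=1$ gives the lower bound.

\smallskip\noindent
{\it Diffusion part.} As $L/\tau\ge1/A$, Lemma \ref{l:MN} with $m=1$ shows that
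$\sN(t,l)\ge c$. Thus $n:=\lceil\sN(t,l)\rceil\asymp\sN(t,l)$. For $\tau_n/4<r\le3\tau_n$,
\[
\frac nr\,\Phi(l/n)\asymp\phi(n/t)\,\Phi(l/n)\asymp1,
\]
so $\sM(r,l)\asymp n$ by Lemma \ref{l:MN}. For the same $r$ we have $r\le3n\tau$. Hence
$g(r)\ge cn^{-\kappa}g(\tau)$ and $\lambda r\le3An$. By Lemma \ref{l:basic}(ii),
\[
\E[e^{-\lambda E_t}Q^d_b(E_t)]\ge c\,4^{-n}n^{-\kappa}e^{-Cn}g(\tau)\ge c\,e^{-c_1n}g(\tau).
\]
For the upper bound, Lemma \ref{l:q}(i) gives $Q^d_{b/2}\le Cg(L)\le Cg(\tau)$. Therefore
$Q_b^d(r)\le Cg(\tau)e^{-b\sM(r,l)/2}$ for all $r>0$. By the monotonicity of $\sM$ and Lemma
\ref{l:basic}(i),
\[
\E[Q_b^d(E_t)]\le Cg(\tau)\big(e^{-b\sM(3\tau_n,l)/2}+\P(E_t>3\tau_n)\big)
\le Ce^{-c_2n}g(\tau).\qedhere
\]
\end{proof}

Suppose that $\int_0^\infty w(s)\,ds<\infty$, as is the case under {\bf (Sub.)} and
{\bf (Trunc.)}. Then $\phi(\xi)\asymp\xi$ on bounded intervals, and so $\tau\asymp t$ for
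$t\ge T$.

\begin{cor}\label{c:off}
Let $\int_0^\infty w(s)\,ds<\infty$ and $\lambda=0$, and fix $T,\eps>0$ and $A\ge1$. If
$t\ge T$ and $L\ge\eps t$, then the conclusion of Theorem \ref{t:sub}(i)(b) holds.
\end{cor}

\begin{proof}
Theorem \ref{t:general}(ii) applies, with $g(\tau)\asymp g(t)$ and $P^j\asymp Q^j(t)$. This
settles $\HK_J$, and also $\HK_D$ with $l>At$. In the remaining cases we claim that
$p\simeq Q_c(t)$.

If $l\le At$, Lemma \ref{l:MN} with $m=t$ gives $\sN(t,l)\le Ct$. Then
$\phi(\sN/t)\asymp\sN/t$, so $\sN(t,l)$ satisfies the relation that defines $\sM(t,l)$, and
the two are comparable. If $\HK_M$ holds and $l>At$, Lemma \ref{l:MN} with $m=l$ gives
$\sM(t,l)\wedge\sN(t,l)\ge cl$. On the other hand, $l>t\ge T$ and scaling give
$Q^j(t)\ge c\,l^{-\gamma_2-d_2}g(t)$. So $Q^j(t)$ absorbs both $P^d_c$ and $Q^d_c(t)$. The
claim follows.

Finally, let $\sigma\ge1$ and $r>0$. Lemma \ref{l:MN} with $m=\sM(\sigma r,l)$ gives
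$\sM(r,l)\ge c\,\sigma^{1/\alpha_2}\sM(\sigma r,l)$. For a large fixed $\sigma$, the claim
therefore implies $c\,q(t/\sigma)\le p\le Cq(\sigma t)$.
\end{proof}

\subsection{Polynomial and subexponential kernels}

\begin{proof}[Proof of Theorems \ref{t:small}, \ref{t:large}(i) and \ref{t:sub}(i)]
In each case $\lambda\tau$ is bounded. So Theorem \ref{t:general}(ii) and Corollary
\ref{c:off} give the off diagonal statements. Let $L\le\tau/(4e^2)$, and use
\eqref{e:near1} with $R=\tau/(2e^2)$. The lower bounds follow from $F(r)\ge crw(t)$.

In the polynomial cases, fix an integer $n>\kappa$. Since $w(t/n)\le Cw(t)$, Proposition
\ref{p:poly}(i) gives $F(r)\le Crw(t)+C(r/\tau)^n$. Under {\bf (Sub.)}, use Proposition
\ref{p:sub}(i) instead. By \eqref{e:gint}, the terms $(r/\tau)^n$ and $\1_{\{r>\eps t\}}$
contribute at most $Cg(\tau)$ to \eqref{e:near1}. This gives the upper bounds.
\end{proof}

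\begin{proof}[Proof of Theorems \ref{t:large}(ii) and \ref{t:sub}(ii)]
We use \eqref{e:near2}. Lemma \ref{l:basic}(iii) gives $p\ge cw(t)\sI_D$. Since
$L\le R_0/2$, we have $B\asymp g(R_0)\le C\sI_D$. Hence, for any $W>0$,
\[
F(r)\le Wre^{\lambda r/2}\ \text{ for all }r>0\qquad\Longrightarrow\qquad p\le CW\sI_D .
\]
Under {\bf (L.Poly.)} we may take $W=Cw(t)$, by Proposition \ref{p:poly}(ii). Under
{\bf (Sub.)} with $\beta<1$ we may take $W=Ce^{-\theta t^\beta}$, by Proposition
\ref{p:sub}(ii).

Let $\beta=1$. With $\eps$ as in Proposition \ref{p:sub}(i),
\begin{equation}\label{e:beta1}
F(r)\le Cre^{-\theta t/2}+\1_{\{r>R_0\vee\eps t\}} .
\end{equation}
Indeed, if $\eps t<R_0$, then $t$ is bounded and $F(r)\le2r/\tau$ suffices. The indicator
contributes at most $CBe^{-\lambda\eps t}$ to \eqref{e:near2}. This gives the upper bound
with $\eta_2=\eps$. Since $F\ge1/2$ on $[R_0+2\tau,\infty)$, the last term of
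\eqref{e:near2} is at least $cBe^{-2\lambda\tau}$. This gives the lower bound with
$\eta_1=\sup_{t\ge T}2\tau/t$.
\end{proof}

\subsection{Truncated kernel}

\begin{proof}[Proof of Theorem \ref{t:trunc}]
Part (i)(c) is Corollary \ref{c:off}. Put $n:=\lfloor\kappa\rfloor+1>\kappa$.

\smallskip\noindent
{\it Case 1.} $t\le\lfloor\kappa\rfloor t_f$. Here $t\asymp\tau\asymp1$ and $n_t\le n$. Use
\eqref{e:near1} with $R=2t$ if $\lambda=0$. If $\lambda>0$, use \eqref{e:near2} and put
$R=R_0$. By Proposition \ref{p:trunc}, $\int_L^Rg(r)F(r)\,dr/r\asymp U(R)$. The other term
is at most $Cg(R)$, and $g(R)\le CU(R)$ because $L\le R/2$. This proves (i)(a) and (ii)(a).

\smallskip\noindent
{\it Case 2.} $t\ge\lfloor\kappa\rfloor t_f$. Here
\begin{equation}\label{e:power}
F(r)\le C(r/\tau)^n\qquad\text{for all }r>0.
\end{equation}
For $t\le nt_f$ this follows from Proposition \ref{p:trunc} and $F\le1$. For $t>nt_f$ it is
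Proposition \ref{p:poly}(i), because $w(t/n)=0$. If $\lambda=0$ and $L\le t$, then
\eqref{e:near1} with $R=t$ and \eqref{e:gint} give $p\asymp g(t)\asymp q(t)$. This is (i)(b).

Let $\lambda>0$. Condition {\bf (Sub.)} holds with $\beta=1$ and $\theta=2$. So the
preceding proof shows that the last term of \eqref{e:near2} is $\simeq Be^{-ct}$. Fix
$u\in(\kappa,n)$. For $r\le R_0$, \eqref{e:beta1} and \eqref{e:power} give
\[
F(r)\le C\,(r^n\wedge e^{-t})\le C\,r^ue^{-(1-u/n)t}.
\]
By \eqref{e:gint}, the first term of \eqref{e:near2} is then at most $CBe^{-ct}$. This
proves (ii)(b).
\end{proof}

\section{An Example}

\begin{example}\label{ex}
We show that the exception in Theorems \ref{t:sub}(i)(b) and \ref{t:trunc}(i)(c) cannot be
dropped. Let $D=\R^d$ and $q(r,x,y)=(4\pi r)^{-d/2}e^{-l^2/(4r)}$. This kernel satisfies
$\HK_D$ with $\gamma=\lambda=0$ and $\Phi(l)=l^2$. Let $w(s)=(s^{-1/2}-1)\1_{(0,1]}(s)$.
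Then {\bf (Sub.)} and {\bf (Trunc.)} hold, as does the extra scaling condition of
\cite{CK}, and $\phi(\xi)\asymp\xi\wedge\xi^{1/2}$.

Fix $t\ge1$. For every $n\in\N$, Lemma \ref{l:basic}(ii) gives
\[
p(t,x,y)\ge4^{-n}(12\pi\tau_n)^{-d/2}e^{-l^2/\tau_n}.
\]
Given $c>0$, choose $n$ with $\tau_n>4ct$, which is possible because $\tau_n\to\infty$. Then
$p(t,x,y)/q(ct,x,y)\to\infty$ as $l\to\infty$. So no bound $p(t,x,y)\le Cq(ct,x,y)$ can hold
for all large $l$. The true decay is given by Theorem \ref{t:general}(ii): for $t\ge1$ and
$l^2\ge t$,
\[
p(t,x,y)\simeq t^{-d/2}\exp\Big(-c\,\Big(\frac{l^2}t\wedge\frac{l^{4/3}}{t^{1/3}}\Big)\Big).
\]
\end{example}

\end{document}
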